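\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Time-Extensive Thermodynamic Uncertainty Relation for Observables with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a thermodynamic uncertainty relation (TUR) for observables of a Markov process that are built from overlapping windows of duration $\tau$. It sharpens the universal TUR of Ziyin and Ueda, whose cost typically grows exponentially with the observation time $T$, and its constant is optimal for every system, reference dynamics and $\tau$. Two results follow. (1) For jump processes with constant rates, the mean entropy production and the degree of non-stationarity bound the precision of any such time-odd observable linearly in $T$. In a steady state with entropy production rate $\sigma$, the standard TUR holds up to a factor $e^{\sigma\tau+\tau/T}$, and the best possible factor grows as $e^{\sigma\tau/4}$ to leading exponential order. (2) For independent returns, we find the maximal Sharpe ratio of a trading strategy with a finite look-back window.
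\end{abstract}

\maketitle

\textit{Introduction}. Molecular motors, living cells and financial markets operate far from equilibrium, and all are studied through long records of their fluctuations. The quantities extracted from these records are often not plain currents. A time-lagged correlation, a count of jump patterns and the output of a nonlinear filter each examine a short stretch of the record, and are accumulated as this stretch slides along. This work asks how precise such a quantity can be and what its precision costs.

Let $[x]=(x_t)_{0\le t\le T}$ be a Markov trajectory in discrete or continuous time, with distribution $P$, and let $[x]^*$ be its reversal. Averages and variances without a subscript refer to $P$. An observable $f$ has \textit{memory} $\tau$ if it is a finite sum of square-integrable terms, each depending on the trajectory in one window of duration $\tau$, or a mean-square limit of such sums. The windows may overlap, and the terms need not be alike. In discrete time, $\tau\ge1$ counts steps. In continuous time, memory zero means memory $\tau$ for every $\tau>0$, which includes currents, jump counts and dwell times. Every square-integrable observable has memory $T$. We call $f$ \textit{odd} if $f([x]^*)=-f([x])$.

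In a steady state with mean entropy production $\Sigma=\sigma T$, the precision of a current $J$ obeys the TUR \cite{BS,GHPE,HG}
\begin{equation}\label{tur}
\frac{\av{J}^2}{\V[J]}\le\frac{\Sigma}{2}.
\end{equation}
One line of work extends \eqref{tur} to arbitrary initial states \cite{LGU}, driving \cite{KS} and one-way transitions \cite{PRR}, and has led to exact fluctuation-response identities \cite{AE,VVBS}. It concerns observables of memory zero. A second line admits any odd observable \cite{HV,TGGL}, or a still wider class \cite{IH}, at a cost exponential in $\Sigma$. Between the two lies the bound of Proesmans and Van den Broeck \cite{PV,BCFG,FED}. At long times it allows a precision of $(e^{\sigma\tau}-1)/2$ per window for an odd functional summed over \textit{disjoint} windows. Averaging over the position of the windows does not extend it to sliding windows, because averaging can reduce the variance.

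A relation for completely arbitrary observables was given by Ziyin and Ueda \cite{ZU}. For a reference distribution $Q$, let $R=\log(Q/P)$, let $\gamma>0$ be the $Q$-probability of the trajectories allowed by $P$, and let $\av{\cdot}_Q$ be the $Q$-average conditioned on those trajectories. Then
\begin{equation}\label{zu}
1+\frac{(\av f_Q-\av f)^2}{\V[f]}\le\frac{\av{e^{2R}}}{\gamma^2}.
\end{equation}
This form of the Hammersley--Chapman--Robbins inequality \cite{HCR} is optimal when nothing is known about $f$. Its cost, however, is an exponential average over whole trajectories. In a steady state with the time-reversed reference and $\gamma=1$, the cost is at least $e^{\sigma T}$. Reference~\cite{ZU} leaves open how much is gained by restricting the observable.

In this Letter, we show that the exponent is governed by the memory of the observable instead of the observation time. Let $L=e^R/\gamma$, with $\av{L^2}<\infty$. Let $L_{[s,t]}$ be the conditional average of $L$ given the segment of the trajectory in $[s,t]$, which is the probability ratio for that segment, and put $Z(s,t)=\av{L_{[s,t]}^2}$. For any Markov $P$, any $Q$, and any $f$ of memory $\tau$, we prove in Appendix A that
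\begin{equation}\label{main}
1+\frac{(\av f_Q-\av f)^2}{\V[f]}\le Z_\tau ,
\end{equation}
where, in discrete time,
\begin{equation}\label{Zd}
Z_\tau=Z(0,\tau)+\sum_{t=\tau+1}^{T}\big[Z(t-\tau,t)-Z(t-\tau,t-1)\big].
\end{equation}
In continuous time the sum becomes $\int_\tau^T Z'(t-\tau,t)\,dt$, where $Z'(s,t)=\partial_tZ(s,t)$ is assumed continuous.

Our central result removes the exponential averages from \eqref{main}. Consider a jump process on finitely many states, with constant rates $k_{xy}$ from $x$ to $y$ and any initial distribution $p_0>0$. Let $\Sigma=\sigma T$ be the mean entropy produced on its two-way transitions, and let $aT$ be the mean number of one-way transitions. We measure the degree of non-stationarity by
\[
\kappa=\max_{x,\;0\le t\le T}\frac{\bar p(x)}{p_t(x)},\qquad \bar p=\frac1T\int_0^Tp_t\,dt ,
\]
so that $\kappa=1$ in a steady state. Put $\omega=\sigma/2+a$ and $w=\sigma/4+a$. Every odd observable of memory $\tau$ satisfies both
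\begin{align}
1+\frac{\av f^2}{\V[f]}&\le\kappa\big(1+\omega T\,e^{2\omega\tau+\tau/T}\big),\label{b1}\\
1+\frac{\av f^2}{\V[f]}&\le\kappa\,(1+wT)\,e^{w\tau+2+\sqrt{8w\tau+8}}.\label{b2}
\end{align}
The proofs are in Appendix B. In a steady state without one-way transitions, \eqref{b1} reads
\begin{equation}\label{ness}
\frac{\av f^2}{\V[f]}\le\frac{\Sigma}{2}\,e^{\sigma\tau+\tau/T}.
\end{equation}

\textit{General Properties of the Extensive TUR}. Inequality \eqref{main} allows arbitrary initial states, time-dependent protocols and absolute irreversibility. For every $P$, $Q$ and $\tau$, some observable of memory $\tau$ saturates it. Hence $Z_\tau$ is nondecreasing in $\tau$ and never exceeds $Z_T=\av{e^{2R}}/\gamma^2$, so \eqref{zu} is the last and weakest member of the family. By \eqref{Zd}, $Z_\tau$ grows at most linearly in $T$ whenever the costs of single windows stay bounded. If both processes are stationary, $Z(s,t)=Z(t-s)$ and
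\[
Z_\tau=Z(\tau)+(T-\tau)Z'(\tau).
\]
The exponentially growing cost $Z(T)$ is thus replaced by its tangent line at $\tau$.

The proof of \eqref{main} projects the probability ratio onto a space of observables. Hilbert-space arguments of this kind are well established for TURs \cite{FED,VVBS,Farih}. For one-step observables, replacing trajectory weights by marginal weights is also the basis of efficient off-policy evaluation in reinforcement learning \cite{XMW,KU}.

The main difficulty lies in passing from \eqref{main} to \eqref{b1} and \eqref{b2}. We compare $P$ with an equilibrium process, a familiar route to the TUR \cite{DS}. For $\tau>0$, however, a reference with the same stationary distribution has a cost that can be dominated by rare, strongly dissipative states. The ground state of the symmetrized generator \cite{LS} avoids such states, but can concentrate on states that $P$ seldom visits. We therefore minimize the same energy under a pointwise upper constraint on the density. The minimizer controls both effects using only the mean dissipation.

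This construction gives more than stated above. For each of \eqref{b1} and \eqref{b2} it yields a stationary, time-reversible $Q$ such that the bound holds for \textit{every} observable of memory $\tau$, odd or not, with $\av f^2$ replaced by $(\av f-\av f_Q)^2$. Since $Q$ does not depend on $f$, applying the bounds to linear combinations gives their matrix versions.

At $\tau=0$ and $\kappa=1$, \eqref{b1} bounds the precision by $\Sigma/2+aT$. It thus contains the finite-time TUR \cite{HG} and its steady-state extension to one-way transitions \cite{PRR}, with their exact constants.

\textit{Application I -- Dissipation, memory and non-stationarity}. Take a steady state with $a=0$ and two state functions $\alpha$ and $\beta$. The measured asymmetry of their cross-correlation at lag $\tau$,
\[
f=\int_0^{T-\tau}\big[\alpha(x_t)\beta(x_{t+\tau})-\beta(x_t)\alpha(x_{t+\tau})\big]dt ,
\]
is odd and has memory $\tau$. Thermodynamic bounds on its mean are known \cite{OIK,VVS,RMS,MZG}. Inequality \eqref{ness} constrains its fluctuations. In terms of the precision rate $\mathcal P=\limsup_{T\to\infty}\av f^2/(T\,\V[f])$, it gives
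\begin{equation}
\sigma\ge\frac{W(2\mathcal P\tau)}{\tau},
\end{equation}
where $W$ is the Lambert function. The same estimate holds for any odd sliding-window statistic and requires no knowledge of the network. The bounds of Refs.~\cite{HV,TGGL}, and \eqref{zu} with the time-reversed reference, place no limit on $\mathcal P$.

Let $\mathcal P^*$ be the supremum of $\mathcal P$ over all finite networks with entropy production rate $\sigma$ and all odd observables of memory $\tau$. The examples of Appendix C, together with \eqref{b1} and \eqref{b2}, give
\begin{align*}
\frac\sigma2\le\ &\mathcal P^*\le\frac\sigma2\,e^{\sigma\tau},\\
\frac{e^{\sigma\tau/4}-2}{2\tau}\le\ &\mathcal P^*\le\frac\sigma4\,e^{\sigma\tau/4+2+\sqrt{2\sigma\tau+8}}.
\end{align*}
The first inequality is strict for every $\tau>0$, so the standard TUR does fail for observables with memory. The failure is uniformly small when little entropy is produced within one window. In the opposite regime,
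\begin{equation}
\log(\mathcal P^*/\sigma)=\sigma\tau/4+O(\sqrt{\sigma\tau}),\qquad\sigma\tau\to\infty .
\end{equation}
The leading exponent $w\tau$ in \eqref{b2} remains optimal when $a>0$. For the special case of disjoint windows, the bound of Ref.~\cite{PV} is slightly tighter than ours at small $\sigma\tau$ and exponentially weaker at large $\sigma\tau$.

Away from stationarity, Ref.~\cite{ZU} combines entropy production and non-stationarity inside one exponential average over trajectories. In \eqref{b1} and \eqref{b2} the two separate. Dissipation enters through its mean, and non-stationarity enters as a prefactor determined by one-time distributions. A two-state relaxation process shows that $\kappa$ cannot be replaced by a smaller power of itself (Appendix C).

\textit{Application II -- Sharpe ratio with a finite look-back window}. In finance, \eqref{zu} takes the form of the Hansen--Jagannathan bound \cite{HJ,ZU}. Let $r_t$ be the excess return in period $t$, determined by a Markov market state $x_t$. A strategy holds an amount $\theta_t$ that depends on the preceding $\tau$ states. Its excess gain $f=\sum_t\theta_tr_t$ has memory $\tau$ and zero mean under a martingale measure $Q$. By \eqref{main}, its Sharpe ratio $\chi=\av f/\sqrt{\V[f]}$ obeys $\chi^2\le Z_\tau-1$.

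For $M$ independent, identically distributed returns $x_t=r_t$, with squared one-period Sharpe ratio $\vartheta$, Appendix D gives the exact optimum
\begin{equation}\label{sharpe}
\max\chi^2=(1+\vartheta)^\tau\big[1+(M-\tau)\vartheta\big]-1
\end{equation}
for $1\le\tau\le M-1$. Setting $\tau=0$ returns the square-root-of-time rule $\chi^2=M\vartheta$. Setting $\tau=M-1$ returns the unrestricted optimum $(1+\vartheta)^M-1$ \cite{LN}. Exponential growth of the Sharpe ratio therefore requires a look-back window that grows with the horizon.

\textit{Conclusion and discussion}. We have determined the optimal constant in the universal TUR for each memory time, and bounded the precision of odd observables with memory by the mean dissipation, linearly in time. The thermodynamic bounds are optimal to leading order for short memory and in their leading exponent for long memory. The optimal function at intermediate $\sigma\tau$ remains unknown. Unlike \eqref{main}, these bounds are proved only for finite jump processes with constant rates. Periodic driving, inertia and fading memory are natural next cases.

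\onecolumngrid
\appendix
\setcounter{secnumdepth}{2}

\section{Derivation of the Main Result}

We work in $L^2(P)$. For a time interval $I$, let $\mathsf E_I$ be the conditional average given the trajectory in $I$. It is an orthogonal projection, and $Z(I)=\|\mathsf E_IL\|^2$. We use only that $L\in L^2(P)$, $\av L=1$ and $\av f_Q=\av{fL}$, so $L$ need not be positive.

\begin{lemma}\label{proj}
Let $I_j=[s_j,t_j]$, $j=1,\dots,n$, satisfy $s_{j-1}\le s_j\le t_{j-1}\le t_j$, and let $O_j=[s_j,t_{j-1}]$. If $f$ is a sum of square-integrable terms, each depending on one $I_j$, then
\begin{equation}\label{chain}
1+\frac{(\av f_Q-\av f)^2}{\V[f]}\le Z(I_1)+\sum_{j=2}^n\big[Z(I_j)-Z(O_j)\big].
\end{equation}
These $f$ form a closed subspace, and the constant is optimal on it.
\end{lemma}

\textit{Proof}. Put $D_1=\mathsf E_{I_1}$ and $D_j=\mathsf E_{I_j}-\mathsf E_{O_j}$ for $j\ge2$. Each $D_j$ is an orthogonal projection, since $O_j\subset I_j$. If $g$ depends only on $I_j$, the Markov property at time $t_{j-1}$ gives $\mathsf E_{[0,t_{j-1}]}g=\mathsf E_{O_j}g$. The range of $D_j$ is therefore orthogonal to all functions of the trajectory in $[0,t_{j-1}]$, and in particular to the ranges of $D_1,\dots,D_{j-1}$. Hence $\Pi=\sum_jD_j$ is an orthogonal projection.

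Every element of the range of $\Pi$ is a sum of the stated form. Conversely, a function $g$ of $I_j$ equals $D_jg+\mathsf E_{O_j}g$, and the last term is a function of $I_{j-1}$. By induction, $g$ lies in the range of $\Pi$. Thus $\Pi f=f$ and $\Pi1=1$, so $\av{\Pi L}=1$ and
\[
\av f_Q-\av f=\big\langle(f-\av f)(\Pi L-1)\big\rangle .
\]
The Cauchy--Schwarz inequality bounds the square of this by $\V[f]\,(\|\Pi L\|^2-1)$, with equality for $f=\Pi L$. Finally, $\|\Pi L\|^2=\sum_j\|D_jL\|^2$ is the right-hand side of \eqref{chain}. $\square$

In discrete time, the windows $[t-\tau,t]$ with $t=\tau,\dots,T$ give \eqref{main}, \eqref{Zd} and the optimality of the constant.

In continuous time, take $t_j=jT/n$ and $s_j=(t_{j-1}-\tau)_+$. Every window of duration $\tau$ lies in some $I_j$, so Lemma~\ref{proj} applies to all observables of memory $\tau$. As $n\to\infty$, its constant satisfies
\begin{equation}\label{Zc}
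Z(0,0)+\sum_{j=1}^n\int_{t_{j-1}}^{t_j}Z'(s_j,t)\,dt\;\longrightarrow\;Z(0,0)+\int_0^TZ'\big((t-\tau)_+,t\big)\,dt=Z_\tau .
\end{equation}
This proves \eqref{main} for all $\tau\ge0$.

For $\tau>0$ and large $n$, the choice $s_j=(t_j-\tau)_+$ gives windows of duration at most $\tau$ and the same limit, so $Z_\tau$ is optimal. It is attained by the projection of $L$ onto the closed subspace of observables of memory $\tau$. These subspaces decrease as $\tau\to0$, so the projections converge in norm. This gives optimality at $\tau=0$ as well.

\section{Derivation of the Thermodynamic Bounds}

Let $\lambda_x$ and $u_x$ be the total rates of two-way and one-way transitions out of $x$. Put $c_{xy}=\sqrt{k_{xy}k_{yx}}$ and $K_{xy}=\bar p(x)k_{xy}$, and on two-way edges put $A_{xy}=\log(K_{xy}/K_{yx})$. Sums over $x<y$ run over two-way edges. By definition,
\[
\Sigma=\int_0^Tdt\sum_{x<y}\big[p_t(x)k_{xy}-p_t(y)k_{yx}\big]\log\frac{p_t(x)k_{xy}}{p_t(y)k_{yx}},\qquad a=\sum_x\bar p(x)u_x .
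\]
The summand is convex in $p_t$, so Jensen's inequality gives $\sum_{x<y}(K_{xy}-K_{yx})A_{xy}\le\sigma$. Write $K_{xy}=Ge^{A/2}$ and $K_{yx}=Ge^{-A/2}$. The inequalities $\tanh(|A|/4)\le|A|/4$ and $|A|\le2\sinh(|A|/2)$ then yield
\begin{equation}\label{elem}
\sum_{x<y}\big(\sqrt{K_{xy}}-\sqrt{K_{yx}}\big)^2\le\frac\sigma4,\qquad
\sum_{x<y}\sqrt{K_{xy}K_{yx}}\,A_{xy}^2\le\sigma .
\end{equation}

\subsection{The equilibrium reference}

We treat two spaces at once. In the first, a point is a state $z=x$, and a jump to $y$ leads to $z_y=y$. In the second, $z=(x,\zeta)$ carries an entropy counter $\zeta\in\mathbb R$, and $z_y=(y,\zeta+A_{xy})$. The symbol $\int$ denotes the sum over $x$ and, in the second space, the integral over $\zeta$. The operator $(C\psi)(z)=\sum_yc_{xy}\psi(z_y)$, with the sum over two-way edges, is bounded and symmetric. For given numbers $d_x\ge\lambda_x$, define
\begin{equation}\label{energy}
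\mathcal E[\psi]=\int\psi\,(d\psi-C\psi)
=\frac12\int\sum_{y:\,c_{xy}>0}\Big[\sqrt{k_{xy}}\,\psi(z)-\sqrt{k_{yx}}\,\psi(z_y)\Big]^2+\int(d-\lambda)\psi^2\ \ge0 .
\end{equation}

\begin{lemma}\label{obst}
Let $\psi_0\ge0$ be bounded, with $\int\psi_0^2=1$ and $\mathcal E[\psi_0]\le\epsilon<\mu$. There is a function $0\le\psi\le\psi_0$, with mass $m=\int\psi^2$, such that
\begin{equation}\label{kkt}
\mathcal E[\psi]\le\epsilon-\mu(1-m),\qquad C\psi\ge(d-\mu)\psi\quad\text{almost everywhere}.
\end{equation}
In particular, $1-\epsilon/\mu\le m\le1$.
\end{lemma}

\textit{Proof}. Minimize $\mathcal E[\psi]-\mu\int\psi^2$ over $0\le\psi\le\psi_0$. In the variable $\rho=\psi^2$, this functional is a linear term minus a positive combination of geometric means, and so is convex. By dominated convergence it is continuous on the closed, bounded, convex set $\{0\le\rho\le\psi_0^2\}\subset L^2$. A minimizer therefore exists.

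Comparing it with $\psi_0$ gives the first inequality in \eqref{kkt}, and $\mathcal E\ge0$ gives the lower bound on $m$. For any measurable set $B$ and $0<\delta<1$, the function $(1-\delta\mathbf 1_B)\psi$ is admissible. Differentiating at $\delta=0$ gives $\int_B\psi\,(d\psi-C\psi-\mu\psi)\le0$. This proves the second inequality where $\psi>0$, and it is trivial where $\psi=0$. $\square$

On $\{\psi>0\}$, consider the process that starts from the density $\psi^2/m$ and jumps from $z$ to $z_y$ at rate $c_{xy}\psi(z_y)/\psi(z)$. Its fluxes $c_{xy}\psi(z)\psi(z_y)/m$ are symmetric and have a finite total. It is therefore non-explosive, stationary and reversible. It can reach only countably many translates of its starting point, so it almost surely avoids the exceptional set in \eqref{kkt}.

Its escape rate is $C\psi/\psi\ge d-\mu$. Hence a segment in $[s,t]$ that visits $z_0,\dots,z_n$, with underlying states $y_0,\dots,y_n$, has probability density at most
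\begin{equation}\label{path}
\frac{\psi(z_0)\psi(z_n)}{m}\;e^{\mu(t-s)-\int_s^td_{x_{t'}}dt'}\prod_{i=1}^nc_{y_{i-1}y_i}.
\end{equation}
Under $P$, the corresponding segment has density
\begin{equation}\label{pathP}
p_s(y_0)\;e^{-\int_s^t(\lambda+u)_{x_{t'}}dt'}\prod_{i=1}^nk_{y_{i-1}y_i}.
\end{equation}
Let $Q$ be the distribution of the $x$-component of the new process. Its trajectories are all allowed by $P$, so $\gamma=1$. Reversibility gives $\av f_Q=0$ for odd $f$. By stationarity, the same holds if each term of $f$ is odd under reversal of its own window. It remains to bound the cost of $Q$.

\subsection{Proof of \eqref{b1}}

Use the first space, with $d=\lambda+u/2$ and $\psi_0=\sqrt{\bar p}$. By \eqref{elem}, $\mathcal E[\psi_0]\le\sigma/4+a/2=\omega/2$. Apply Lemma~\ref{obst} with
\[
\epsilon=\frac\omega2,\qquad\mu=\omega+\frac1{2T}.
\]
Here $Q$ is a finite jump process with rates $q_{xy}=c_{xy}\psi(y)/\psi(x)$, so $\av{L^2}<\infty$. In a short time $\delta$ spent starting from $x$, the mean squared probability ratio is multiplied by
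\[
1+\delta\sum_{y:\,k_{xy}>0}\Big(\frac{q_{xy}^2}{k_{xy}}-2q_{xy}+k_{xy}\Big)+O(\delta^2).
\]
This gives the Feynman--Kac formula (see also Ref.~\cite{Farih})
\[
Z'(s,t)=\av{L_{[s,t]}^2V(x_t)},\qquad V(x)=\sum_{y:\,k_{xy}>0}\frac{(q_{xy}-k_{xy})^2}{k_{xy}},
\]
where we set $V=0$ if $\psi(x)=0$. This $Z'$ is continuous because $p_s>0$. Comparison with \eqref{energy} gives
\[
\sum_x\psi(x)^2V(x)\le\sum_x\sum_{y:\,k_{xy}>0}\Big[\sqrt{k_{yx}}\,\psi(y)-\sqrt{k_{xy}}\,\psi(x)\Big]^2=2\mathcal E[\psi].
\]

Square \eqref{path} and divide by \eqref{pathP}. Using $\lambda+u-2d=-\lambda$ and $\psi^2\le\bar p\le\kappa p_s$, we find for each segment allowed by $Q$ that
\[
\frac{Q^2}{P}\le\kappa\,e^{2\mu(t-s)}\,\frac{\psi(y_n)^2}{m^2}\,\Big[e^{-\int_s^t\lambda_{x_{t'}}dt'}\prod_{i=1}^nk_{y_iy_{i-1}}\Big].
\]
The bracket is the probability density of the reversed segment, started at $y_n$, for the process with its one-way transitions deleted. Its integral over all segments with fixed $y_n$ is at most one. Therefore
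\[
Z'(s,t)\le2\kappa\,e^{2\mu(t-s)}\,\frac{\mathcal E[\psi]}{m^2},\qquad Z(0,0)=\sum_x\frac{\psi(x)^4}{m^2p_0(x)}\le\frac\kappa m .
\]
Put $\xi=1/m-1\ge0$. By \eqref{kkt},
\[
\frac{\mathcal E[\psi]}{m^2}\le\epsilon(1+\xi)^2-\mu\,\xi(1+\xi)=\epsilon-(\mu-2\epsilon)\xi-(\mu-\epsilon)\xi^2\le\frac\omega2-\frac{\xi}{2T}.
\]
Inserting these estimates in \eqref{Zc} gives
\[
Z_\tau\le\kappa\big[1+\xi+e^{2\mu\tau}(\omega T-\xi)\big]\le\kappa\big[1+\omega Te^{2\mu\tau}\big].
\]
Since $2\mu\tau=2\omega\tau+\tau/T$, inequality \eqref{main} yields \eqref{b1}.

\subsection{Proof of \eqref{b2}}

If $w=0$, then \eqref{b1} implies \eqref{b2}, so assume $w>0$. Put $\ell=\tau+1/w$ and $v=\sqrt{2w\ell}$. Use the second space, with $d=\lambda+u$ and $\psi_0=\sqrt{\bar p(x)}\,\phi(\zeta)$, where $\phi^2$ is the centered Gaussian density of variance $v$. The constraint $\psi\le\psi_0$ now also confines the entropy counter.

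We have $\int\phi(\zeta)\phi(\zeta+S)\,d\zeta=e^{-S^2/(8v)}$. Together with \eqref{elem}, this gives
\[
\mathcal E[\psi_0]=a+\sum_{x<y}\Big[\big(\sqrt{K_{xy}}-\sqrt{K_{yx}}\big)^2+2\sqrt{K_{xy}K_{yx}}\,\big(1-e^{-A_{xy}^2/(8v)}\big)\Big]\le a+\frac\sigma4+\frac\sigma{4v}\le w\Big(1+\frac1v\Big).
\]
Apply Lemma~\ref{obst} with $\epsilon=w(1+1/v)$ and $\mu=\epsilon+1/\ell$. Then
\[
\mu\ell=w\ell+\frac v2+1,\qquad\frac1m\le1+\epsilon\ell=1+\frac v2+\frac{v^2}2\le e^v .
\]

Along a segment, the counter changes by $S=\sum_iA_{y_{i-1}y_i}$, and
\[
\sqrt{\bar p(y_0)\bar p(y_n)}\,\prod_ic_{y_{i-1}y_i}=e^{-S/2}\,\bar p(y_0)\prod_ik_{y_{i-1}y_i}.
\]
In \eqref{path}, bound $\psi$ by $\psi_0$, integrate over the initial value of $\zeta$, and divide by \eqref{pathP}. The result is
\[
L_{[s,t]}\le\frac\kappa m\,e^{\mu(t-s)}\,e^{-S/2-S^2/(8v)}\le\frac\kappa m\,e^{\mu(t-s)+v/2}.
\]
In particular, $L$ is bounded. Since $\av{L_{[s,t]}}=1$, we have $Z(s,t)\le\sup L_{[s,t]}$. For $t-s\le\ell$ this gives
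\[
Z(s,t)\le\kappa\,e^{w\ell+1+2v}=\kappa\,e^{w\tau+2+\sqrt{8w\tau+8}}.
\]
Finally, take $I_j=[(j-1)/w,\ \min\{j/w+\tau,T\}]$ for $j=1,\dots,\lceil wT\rceil$. These intervals have duration at most $\ell$, and every window of duration $\tau$ lies in one of them. Apply Lemma~\ref{proj}, drop its negative terms, and use $\lceil wT\rceil\le1+wT$. This proves \eqref{b2}.

\section{Optimality}

\textit{Dependence on the memory}. Take a ring of three states with clockwise and anticlockwise rates $k_\pm$, in its uniform steady state. With $A=\log(k_+/k_-)$, we have $\sigma=(k_+-k_-)A$. The net numbers $N_j$ of clockwise jumps in disjoint windows of duration $\tau$ are independent differences of Poisson variables. As $A\to0$ at fixed $\sigma$, the variable $S_j=AN_j$ converges, together with its first two moments, to a Gaussian $S$ of mean $\sigma\tau$ and variance $2\sigma\tau$.

For $T=n\tau$ and an odd function $g$, the observable $f=\sum_{j=1}^ng(S_j)$ is odd and has memory $\tau$. Its precision is $n$ times that of $g(S_1)$. The choice $g(S)=S$ gives precision $\Sigma/2$ in the limit.

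The density of $S$ at $-S$ is $e^{-S}$ times its density at $S$. Hence $\av g=\av{g\tanh(S/2)}$ for every odd $g$. By the Cauchy--Schwarz inequality, $\av g^2/\av{g^2}$ is maximized only by multiples of $\tanh(S/2)$, which is therefore strictly more precise than $S$. This function is bounded and continuous, so a ring with small enough $A$ violates \eqref{tur} for any given $\tau>0$.

For long memory, add an independent three-state ring with one-way rate $a\ge0$. In window $j$, record the sign of the net displacement of this second ring if it is nonzero, and the sign of $S_j$ otherwise. As $A\to0$, this odd variable equals $-1$ with probability
\[
\varepsilon=e^{-a\tau}\,\Phi\big(-\sqrt{\sigma\tau/2}\big)\le\tfrac12e^{-w\tau},
\]
and equals $+1$ otherwise. Here $\Phi$ is the standard normal distribution function. The sum over windows has limiting precision
\[
\frac T\tau\Big[\frac1{4\varepsilon(1-\varepsilon)}-1\Big]\ge\frac T\tau\Big(\frac{e^{w\tau}}2-1\Big).
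\]
Thus $w\tau$ in \eqref{b2} cannot be replaced by any smaller multiple of itself.

\textit{Dependence on the non-stationarity}. Let a two-state system relax from $p_0=(1-\eta,\eta)$ to the equilibrium state $(\eta,1-\eta)$, with $0<\eta<1/2$. Let $f$ be the net current between the states, which has memory zero. As $T\to\infty$, the endpoints of the trajectory become independent and
\[
\kappa\to\kappa_\infty=\frac{1-\eta}\eta,\qquad\Sigma\to(1-2\eta)\log\kappa_\infty,\qquad\frac{\av f^2}{\V[f]}\to\frac{(\kappa_\infty-1)^2}{2\kappa_\infty}.
\]
Letting $\eta\to0$ shows that \eqref{b1} and \eqref{b2} fail if $\kappa$ is replaced by $\kappa^b$ with $b<1$.

\section{Maximal Sharpe Ratio}

Label the returns $r_0,\dots,r_T$, with $M=T+1$. Put $b=\av r/\V[r]$, $\vartheta=b\av r$ and $l_t=1+\vartheta-br_t$. Then $\av{l_t}=1$, $\av{l_tr_t}=0$ and $\av{l_t^2}=1+\vartheta$. For the signed weight $L=\prod_tl_t$, independence gives $\av{fL}=0$ for the gain $f$ of any strategy with square-integrable positions. It also gives $Z(s,t)=(1+\vartheta)^{t-s+1}$. Equation \eqref{Zd} becomes
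\[
Z_\tau=(1+\vartheta)^{\tau+1}+(T-\tau)\,\vartheta\,(1+\vartheta)^\tau=(1+\vartheta)^\tau\big[1+(M-\tau)\vartheta\big],
\]
which proves the upper bound in \eqref{sharpe}.

The saturating observable of Lemma~\ref{proj} is
\[
\Pi L=l_0\cdots l_\tau+\sum_{t=\tau+1}^Tl_{t-\tau}\cdots l_{t-1}(l_t-1).
\]
We have $l_s\cdots l_t=(1+\vartheta)\,l_s\cdots l_{t-1}-b\,l_s\cdots l_{t-1}\,r_t$. By induction, any product of at most $\tau+1$ consecutive factors is a constant plus the gain of a strategy with look-back $\tau$. The same is then true of $\Pi L$. Adding a constant or changing the sign does not affect \eqref{main}, so this strategy or its negative attains \eqref{sharpe}.

\end{document}
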